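\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,times,fullpage}

\def\bv#1{{\mathbf{#1}}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\dd{\,\mathrm{d}}
\def\ve{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title{Threshold phenomena for dominant cycles in random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-dominance relation used in skyline queries, which is also the
supermajority rule of voting theory, may contain cycles. We determine
when it does for $n$ random points in the $d$-dimensional hypercube,
with no restriction on the relative sizes of $n$, $d$ and $k$. We prove
that the relation is acyclic with probability $e^{-\mu}+o(1)$, uniformly
for $d/2<k<d$, where $\mu$ is the expected number of cycles, and we
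locate the resulting threshold explicitly. At a second threshold, almost
all points merge into one strongly connected component. When $k/d$ is
fixed, the two thresholds differ by an exponential factor, and triangles
appear only after both. The first cycle has length four if $k/d$ is
close to $1/2$, and the least possible length if $k/d$ is close to $1$.
In very high dimension the limiting probability of acyclicity is an
infinite product involving the golden ratio.
\end{abstract}

\noindent\emph{Key words.} Skyline, dominance, Condorcet cycles,
supermajority, random samples, threshold phenomena, Poisson
approximation, Eulerian numbers.

\section{Introduction}

When objects are compared on many criteria, one is seldom better than
another on all of them, and it is natural to settle for being better on
most. In databases this leads to the $k$-dominant skylines of Chan et
al.\ \cite{CJTTZ06}, and in collective decisions to supermajority rules.
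In both settings the comparisons can go round in a circle. The objects
then admit no consistent ranking, a dominated point cannot safely be
discarded by a skyline algorithm, and some subset of the data has no
undominated point. We determine in this paper how large a random sample
can be before this happens, and how large it must be before almost every
point is affected.

\paragraph{$k$-dominance and dominant cycles}
Let $\bv{p}_1,\dots,\bv{p}_n$ be independent and uniform in $[0,1)^d$.
We say that $\bv{x}$ \emph{$k$-dominates} $\bv{y}$, and draw an arc
$\bv{x}\to\bv{y}$, if $x_\nu<y_\nu$ for at least $k$ indices $\nu$. Let
$\mathcal{G}$ be the resulting directed graph on the sample. In voting
terms, $d$ voters rank $n$ alternatives uniformly and independently (the
\emph{impartial culture}), and $k$ votes are needed to win a comparison.
There is no cycle if $k=d$, and two points form a cycle with positive
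probability if $k\le d/2$. We therefore assume throughout that
\[
    d/2<k<d,\qquad r:=d-k,\qquad a:=r/d\in(0,\tfrac12).
\]
Along a closed walk, every coordinate fails to increase at least once,
and at most $r$ coordinates do so on any arc. Its length is thus at
least
\[
    \ell_0:=\lceil d/r\rceil\ge3,
\]
a classical bound in voting theory; see \cite{FG74,Nakamura79}.

\paragraph{The number of dominant cycles}
Let $P_\ell$ be the probability that
$\bv{p}_1\to\dots\to\bv{p}_\ell\to\bv{p}_1$. The expected numbers of
cycles of length $\ell$ and of all cycles are
\[
    \mu_\ell:=\frac{n(n-1)\cdots(n-\ell+1)}{\ell}\,P_\ell,
    \qquad \mu:=\sum_{\ell\ge3}\mu_\ell .
\]
Hwang, Tsai and Chen \cite{HTC13} proposed the cycle structure as a way
of understanding $k$-dominant skylines, and noted its difficulty. They
computed $\mu_d$ for $k=d-1$ and found the dimension
$d_1(n)\sim\log n/\log\log n$ at which it drops from infinity to zero.
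This leaves open all other lengths, all other $k$, and the question of
whether a large expectation produces any cycle at all. The last point is
not automatic: the arcs are dependent, and an expectation can be carried
by very rare samples.

\paragraph{Threshold phenomena}
We answer these questions for all $k$ and $d$. The answers involve two
explicit exponents $c_*(a)<c_\infty(a)$, defined in \eqref{c-def}. Here
``whp'' means with probability tending to one as $n\to\infty$.
\begin{enumerate}
\item \emph{The probability of a cycle} (Theorem~\ref{thm:poisson}).
Uniformly in $d$ and $k$,
\[
    \PP(\mathcal{G}\text{ is acyclic})=e^{-\mu}+o(1).
\]

\item \emph{Two thresholds} (Theorem~\ref{thm:two}). Cycles appear when
$\log n\sim dc_*(a)$. They cover only $o(n)$ points until
$\log n\sim dc_\infty(a)$, after which a single strongly connected
component contains $n-o(n)$ points.

\item \emph{The first cycle} (Theorem~\ref{thm:shape} and
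Corollary~\ref{cor:first}). For fixed $k/d$ it is whp not a triangle.
Its length is $4$ for $k/d$ near $\frac12$, and $\ell_0$ for $k/d$ near
$1$. For $k=d-1$ it appears when $n\sim e\,(d-1)!$, so that $d_1(n)$ is
in fact the threshold for the existence of a cycle of any length.

\item \emph{Very high dimension} (Corollaries~\ref{cor:golden}
and~\ref{cor:quota}). If $d/\log n\to\infty$, the least $k$ that avoids
all cycles is $\frac d2+(1+o(1))\sqrt{\frac16d\log n}$. If
$d/(\log n)^2\to\infty$, the probability of acyclicity in the critical
window has a limit in closed form.
\end{enumerate}
The separation of the two thresholds has no counterpart in random
digraphs with independent arcs, where cycles and the giant component
both emerge when the mean degree is of constant order \cite{Karp90}.

\paragraph{Related works}
Apart from \cite{HTC13}, the closest works are those of Balasko and
Cr\`es \cite{BC97} and Tovey \cite{Tovey97}, who draw the distribution
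of the rankings uniformly from a simplex. In that model, cycles are rare
under every fixed supermajority, but only because arcs are rare
\cite{Tovey97}. At the threshold in item~4 above, the expected number of
arcs is still $n^{5/3+o(1)}$. For simple majority under the impartial
culture, see \cite{Bell81,BL26,HT20,Sauermann22}. We use the known
connection between descents and sums of uniform variables
\cite{Janson13,Stanley77,Tanny73} and the wrapped gamma densities (see
\cite{EP24}). Our probabilistic tools are exponential tilting in the
manner of Bahadur and Rao \cite{BR60}, the method of types \cite{DZ98},
and the Chen--Stein method \cite{AGG89}.

\paragraph{Organization of the paper}
Section~\ref{sec:paths} gives a bound for dominant paths that is valid
for all parameters. The exponents are compared in
Section~\ref{sec:shape}. We prove the Poisson law in
Section~\ref{sec:poisson}, leaving the two boundary ranges to the
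appendices, and treat the giant component in Section~\ref{sec:two}.
Section~\ref{sec:fin} contains some numerical values.

\section{Cyclic descents and dominant paths}
\label{sec:paths}

We write $\{\cdot\}$ for the fractional part, $|\bv{x}|$ for the sum of
the entries of a vector, and $c$ for a positive constant whose value may
vary. We start from the identity
\begin{equation}\label{wrap}
    \bv{1}_{y<x}=\{y-x\}-(y-x)\qquad(0\le x,y<1).
\end{equation}
Let $x_1,\dots,x_\ell$ be independent and uniform in $[0,1)$, with
$x_{\ell+1}=x_1$. Their \emph{pattern} $\xi\in\{0,1\}^\ell$ records the
descents: $\xi_i:=\bv{1}_{x_{i+1}<x_i}$. By \eqref{wrap},
$|\xi|=\sum_i\{x_{i+1}-x_i\}$, which is unchanged when all $x_i$ are
rotated by the same amount modulo $1$. Cutting the cycle at its minimum
shows that $|\xi|-1$ is the number of descents of a random permutation
of $\ell-1$ elements. The elementary formulas for Eulerian numbers then
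give
\begin{equation}\label{euler}
    \PP(|\xi|=1)=\frac1{(\ell-1)!},\quad
    \PP(|\xi|=2)=\frac{2^{\ell-1}-\ell}{(\ell-1)!},\quad
    \PP(|\xi|=j)\le\frac{j^{\ell-1}}{(\ell-1)!}
    \le\frac{2^{\ell(j-1)}}{(\ell-1)!}.
\end{equation}

For $s>0$ let $\lambda(s):=(1-e^{-s})/s$. The function
$h(u):=e^{-s\{u\}}/\lambda(s)$ is the density of an exponential variable
reduced modulo $1$. Its $m$-fold convolution on the circle is, for
$m\ge2$ and $0\le u<1$,
\begin{equation}\label{hm}
    h_m(u)=\sum_{j\ge0}\frac{s^m(u+j)^{m-1}}{(m-1)!}\,e^{-s(u+j)}
    =\sum_{j\in\mathbb{Z}}\left(\frac{s}{s+2\pi ij}\right)^m
    e^{2\pi iju}.
\end{equation}
The first sum is a Riemann sum of a unimodal density whose maximum is at
most $s/\sqrt{2\pi(m-1)}$. Thus
\begin{equation}\label{hsup}
    h_m(u)\le1+s/\sqrt m .
\end{equation}
With $T_\ell(s):=h_\ell(0)$, we have
$M_\ell(s):=\EE[e^{-s|\xi|}]=\lambda(s)^\ell T_\ell(s)$. Define
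\begin{equation}\label{c-def}
\begin{split}
    c_\ell(a)&:=\sup_{s>0}\left(-as-\frac1\ell\log M_\ell(s)\right),
    \qquad c_*(a):=\inf_{\ell\ge3}c_\ell(a),\\
    c_\infty(a)&:=\sup_{s>0}\bigl(-as-\log\lambda(s)\bigr).
\end{split}
\end{equation}
The functions being maximized are concave. The exponent $c_\ell$ is
infinite for $a<1/\ell$ and continuous for $a\ge1/\ell$, and $c_\infty$
is the Cram\'er rate function of the uniform law. The last supremum is
attained at the solution $\theta=\theta(a)$ of
\[
    a=\frac1\theta-\frac1{e^\theta-1},
\]
which says that $h$ has mean $a$. We put
\[
    \rho:=e^{-dc_\infty}=\bigl(e^{a\theta}\lambda(\theta)\bigr)^d,
\]
and, unless stated otherwise, take $s=\theta$ in $h$ and $h_m$.

Now consider $\ell$ points in $[0,1)^d$, and let $\bv{D}$ be the sum of
the patterns of their $d$ coordinates. The event $\mathcal{C}$ that they
form a cycle in the given order is $\{D_1,\dots,D_\ell\le r\}$. Let
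$\PP_s$ be the law under which the coordinates are independent, each
with density $e^{-s|\xi|}/M_\ell(s)$ on $[0,1)^\ell$. By rotation
invariance, \emph{each single point is still uniform under $\PP_s$}. For
any event $E$,
\begin{equation}\label{tilt}
    \PP(\mathcal{C}\cap E)=\bigl(e^{\ell as}M_\ell(s)\bigr)^d\,
    \EE_s\bigl[e^{-s(\ell r-|\bv{D}|)};\,\mathcal{C}\cap E\bigr],
\end{equation}
and the last expectation is at most $\PP_s(E)$.

\begin{lmm}\label{lmm:types}
We always have $P_\ell\le e^{-d\ell c_\ell}$. For fixed $\ell$, we have
$P_\ell\ge d^{-O(1)}e^{-d\ell c_\ell}$, uniformly for
$1/\ell\le a<\frac12$.
\end{lmm}
\begin{proof}
The upper bound follows from \eqref{tilt}. For the lower bound, let $q$
be the law of $\xi$ tilted by the maximizing $s$, or conditioned on
$|\xi|=1$ if $a=1/\ell$. It is invariant under cyclic shifts, gives
$|\xi|$ the mean $\ell a$, and has relative entropy $\ell c_\ell$ with
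respect to the original law.

Take $\lfloor dq(\xi)\rfloor$ copies of each pattern. All arcs receive
the same number $t$ of descents, and $b<2^\ell$ coordinates are left
over. Since every pattern has a descent, $\ell t\le\ell r-b$. We can
therefore give one descent to each remaining coordinate without
exceeding $r$ on any arc. The resulting frequencies are within $O(1/d)$
of $q$, so their relative entropy is $\ell c_\ell+O(d^{-1}\log d)$.
Stirling's formula for the multinomial probability completes the proof.
\end{proof}

Let $K_m(\bv{x},\bv{y})$ be the probability that
$\bv{x}\to\bv{p}_1\to\dots\to\bv{p}_{m-1}\to\bv{y}$.

\begin{lmm}[Uniform estimate for dominant paths]\label{lmm:path}
For all $\bv{x},\bv{y}$ and $m\ge2$,
\begin{equation}\label{path}
    K_m(\bv{x},\bv{y})
    \le\rho^me^{\theta(|\bv{y}|-|\bv{x}|)}
    \prod_{1\le\nu\le d}h_m(y_\nu-x_\nu)
    \le\rho^{m-1}e^{\theta(|\bv{y}|-|\bv{x}|)}.
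\end{equation}
Moreover, $c_\ell\ge(1-\frac1\ell)c_\infty$ and
$P_\ell\le\rho^{\ell-1}$.
\end{lmm}
\begin{proof}
By \eqref{wrap},
\[
    \bv{1}_{\bv{x}\to\bv{y}}
    \le\exp\Bigl(\theta r-\theta\sum_\nu\bv{1}_{y_\nu<x_\nu}\Bigr)
    =\rho\,e^{\theta(|\bv{y}|-|\bv{x}|)}\prod_\nu h(y_\nu-x_\nu).
\]
Multiplying along the path and integrating gives the first inequality.
By the equation defining $\theta$, for $0\le u<1$,
\[
    h_2(u)=\frac{e^{-\theta u}\bigl(u+(1-u)e^{-\theta}\bigr)}
    {\lambda(\theta)^2}
    =\frac{e^{-\theta u}\bigl(1+\theta(u-a)\bigr)}{\lambda(\theta)}
    \le\frac{e^{-a\theta}}{\lambda(\theta)}=e^{c_\infty}.
\]
Further convolution cannot increase the maximum, so $h_m\le e^{c_\infty}$
for $m\ge2$. This gives the second inequality. The bound on $c_\ell$
follows by taking $s=\theta$ in \eqref{c-def}, and that on $P_\ell$ from
Lemma~\ref{lmm:types}.
\end{proof}

\section{Which cycles come first?}
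\label{sec:shape}

By Lemma~\ref{lmm:types}, cycles of a fixed length $\ell$ are expected
once $\log n$ exceeds $dc_\ell$. We compare these exponents in this
section. The outcome is governed by the oscillation of the Fourier
series \eqref{hm} as the length varies.

\begin{thm}[Comparison of the exponents]\label{thm:shape}
\leavevmode
\begin{itemize}
\item[(i)] For every $a\in(0,\frac12)$, the infimum $c_*$ is attained,
and $c_*<c_\infty<c_3$.
\item[(ii)] For $a$ close to $\frac12$, the unique minimizer is
$\ell=4$. With $\delta:=\frac12-a\to0$,
\[
    c_*=6\delta^2+O(\delta^6),\qquad
    c_\infty=6\delta^2+\tfrac{36}5\delta^4+O(\delta^6).
\]
\item[(iii)] For $a$ close to $0$, the unique minimizer is
$\ell_0=\lceil1/a\rceil$, and
\begin{equation}\label{gap}
    c_{\ell_0+i}-c_{\ell_0}
    \ge\frac a{20}\min\Bigl(i,\log\frac1a\Bigr)\qquad(i\ge1).
\end{equation}
As $a\to0$,
\begin{equation}\label{small-a}
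    c_*=\log\frac1a-1-\frac a2\log\frac1a+O(a),\qquad
    c_\infty=\log\frac1a-1+O(a).
\end{equation}
\end{itemize}
\end{thm}

In particular, by \eqref{gap}, $c_*$ has a jump at $a=1/\ell$ for every
large $\ell$.

\begin{proof}
(i) Let $F(s):=-as-\log\lambda(s)$ and
$F_\ell:=F-\frac1\ell\log T_\ell$, so that $c_\ell=\sup F_\ell$. We have
$T_3(2x)=(x/\sinh x)^3\cosh x$, which is less than $1$ for $x>0$ by
Lazarevi\'c's inequality \cite{Lazarevic66}. Thus
$c_3\ge F_3(\theta)>c_\infty$.

Let $z:=\theta/(\theta+2\pi i)$, and let $\ell\to\infty$ along a
sequence on which $(z/|z|)^\ell\to1$. By \eqref{hm},
\[
    T_\ell(s)=1+(2+o(1))|z|^\ell\qquad(|s-\theta|\le\ell^{-2}).
\]
On this interval $F_\ell<F\le c_\infty$, and $F-F_\ell$ is exponentially
small. At both endpoints, $F$ lies below $F(\theta)$ by an amount of
order $\ell^{-4}$. So the concave function $F_\ell$ attains its maximum
inside the interval, and $c_\ell<c_\infty$ for arbitrarily large $\ell$.
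The infimum is attained because $c_\ell\ge(1-\frac1\ell)c_\infty$.

(ii) Here $\theta=12\delta+O(\delta^3)$. The expansion of $c_\infty$
follows from
$\log\lambda(s)=-\frac s2+\frac{s^2}{24}-\frac{s^4}{2880}+O(s^6)$. By
\eqref{hm}, $T_\ell$ is even and analytic near $0$, and
\[
    T_\ell(s)=1+\kappa_\ell s^4+O(s^6),\qquad
    \kappa_3=-\tfrac1{240},\quad\kappa_4=\tfrac1{720},\quad
    \kappa_\ell=0\quad(\ell\ge5),
\]
the error term being uniform in $\ell$. For fixed $\ell$, the maximizer
of $F_\ell$ is therefore $\theta_\ell=\theta+O(\theta^3)$, and
\begin{equation}\label{c-half}
    c_\ell=c_\infty-\kappa_\ell\theta^4/\ell+O(\theta^6).
\end{equation}
Also $c_\ell\ge F_\ell(\theta)\ge c_\infty-O(\theta^6)$ uniformly for
$\ell\ge5$. This proves (ii).

(iii) For $\ell\ge\ell_0$, put $b:=\ell a-1\ge0$ and
\[
    G(\ell):=\frac{\log(\ell-1)!}{\ell}-b\log2,\qquad
    H(b):=(1+b)\log(1+b)-b\log b .
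\]
If $e^{-s}=2^{-\ell}b/(1+b)$, then \eqref{euler} gives
$M_\ell(s)\le(1+b)e^{-s}/(\ell-1)!$. Hence
\[
    c_\ell\ge G(\ell)-H(b)/\ell ,
\]
the case $b=0$ following by letting $s\to\infty$. For $\ell=\ell_0$ we
have $b<a$, and the first two formulas in \eqref{euler} give
$M_\ell(s)\ge e^{-s}(2^{\ell-2}e^{-s})^b/(\ell-1)!$ for all $s$. Hence
$c_{\ell_0}\le G(\ell_0)+2a^2$, and by Stirling's formula
\begin{equation}\label{cG}
    c_{\ell_0}=G(\ell_0)+o(a)
    =\log\frac1a-1-\frac a2\log\frac1a+O(a).
\end{equation}
Since $\log(\ell-1)!\le\ell\log\ell-\ell$ for large $\ell$,
\begin{equation}\label{G-inc}
    G(\ell+1)-G(\ell)\ge\frac1{\ell+1}-a\log2\ge\frac a{10}
    \qquad\Bigl(\ell_0<\ell+1\le\frac5{4a}\Bigr).
\end{equation}
For $\ell=\ell_0+i$, concavity gives $H(b)\le(i+1)H(a)=o(i)$. This proves
\eqref{gap} when $\ell\le5/(4a)$. For larger $\ell$, take $s=1/a$ and
use \eqref{hsup}:
\[
    c_\ell\ge\log\frac1a-1-\frac{4a}5\log\bigl(1+a^{-1/2}\bigr)
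    =c_{\ell_0}+\Bigl(\frac1{10}+o(1)\Bigr)a\log\frac1a .
\]
Finally, $a\theta-1$ and $e^{-\theta}$ are exponentially small in $1/a$,
which gives the estimate for $c_\infty$.
\end{proof}

\section{A uniform Poisson law for dominant cycles}
\label{sec:poisson}

We now prove our main result.

\begin{thm}[Uniform Poisson law]\label{thm:poisson}
As $n\to\infty$,
\[
    \PP(\mathcal{G}\text{ is acyclic})=e^{-\mu}+o(1),
\]
uniformly for all $d$ and $k$ with $d/2<k<d$. If $\mu=O(1)$, then the
total variation distance between the number of cycles and a Poisson
variable of mean $\mu$ tends to zero.
\end{thm}

The difficulty is to show that cycles do not come in clusters. We use
the following criterion. Given $L$ and $\ve$, call a cycle \emph{short}
if its length is at most $L$. Call it \emph{good} if
\begin{equation}\label{good}
    n^{m-1}K_m(\bv{x},\bv{y})\le\ve\qquad(2\le m\le L)
\end{equation}
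for all its points $\bv{x},\bv{y}$, distinct or not, and \emph{bad}
otherwise.

\begin{lmm}\label{lmm:crit}
Assume that $L^2=o(n)$, $L^3\ve\to0$ and
$\mu':=\sum_{\ell\le L}\mu_\ell=O(1)$. If the expected number of bad
short cycles tends to zero, then the number of short cycles is within
$o(1)$, in total variation, of a Poisson variable of mean $\mu'$.
\end{lmm}
\begin{proof}
Call a cycle \emph{chordless} if its points span no other arc. Condition
on the points of a good chordless short cycle $\alpha$. Any other short
cycle $\beta$ that meets $\alpha$ has a point outside $\alpha$. It thus
consists of $j\ge1$ excursions from $\alpha$, each with at least two
arcs, joined by paths in $\alpha$ that are determined by their
endpoints. There are at most $L^3$ choices for the endpoints and the
length of an excursion, and distinct excursions have disjoint interiors.
By \eqref{good}, the expected number of such $\beta$ is at most
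$\sum_{j\ge1}(L^3\ve)^j=o(1)$. Hence the expected number $B$ of all such
pairs $(\alpha,\beta)$ is $o(1)$.

The points of a good short cycle $\beta$ with a chord contain a shorter
chordless cycle, which is also good. So the expected number of such
$\beta$ is at most $B$. It therefore suffices to count the good
chordless short cycles, whose expected number is $\mu'+o(1)$.

Let $X_\alpha$ be their indicators, and write $\alpha\sim\beta$ if two
potential cycles share an index. Each $X_\alpha$ is independent of the
family of $X_\beta$ with $\beta\not\sim\alpha$. By
\cite[Theorem~1]{AGG89}, the distance from $\sum X_\alpha$ to the
Poisson law with the same mean is at most
\[
    2\sum_{\alpha\sim\beta}\EE[X_\alpha]\EE[X_\beta]
    +2\sum_{\alpha\sim\beta,\ \alpha\ne\beta}\EE[X_\alpha X_\beta]
    \le\frac{2L^2\mu'^2}{n}+2B\to0 .\qedhere
\]
\end{proof}

\begin{prop}[The critical window]\label{prop:window}
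Assume that $n\to\infty$ and $\mu=O(1)$. Then the Poisson approximation
of Theorem~\ref{thm:poisson} holds, and
\begin{equation}\label{mu-tilde}
    \sum_{\ell\ge3}\frac{n^\ell P_\ell}{\ell}=\mu+o(1).
\end{equation}
If $a\to0$, then $\mu=\mu_{\ell_0}+o(1)$. If $a\to\frac12$ and
$d(\frac12-a)^4\to\infty$, then $\mu=\mu_4+o(1)$.
\end{prop}
\begin{proof}
We may pass to subsequences. Necessarily $d\to\infty$, since
$P_{\ell_0}>0$ for each $d$ and $k$. If $n=o(e^{dc_*})$, then the sum in
\eqref{mu-tilde} tends to zero by Lemma~\ref{lmm:types}, and all claims
are trivial. So assume that $n\ge c\,e^{dc_*}$ and that $a\to a_0$. The
cases $a_0=\frac12$ and $a_0=0$ need finer estimates and are treated in
Appendices A and B. Here we let $0<a_0<\frac12$.

By the proof of Theorem~\ref{thm:shape}(i), there is an $\ell>1/a_0$
with $c_\ell(a_0)<c_\infty(a_0)$. Since $\mu_\ell$ is bounded,
Lemma~\ref{lmm:types} and continuity give
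\[
    n\rho\le e^{-cd},\qquad n=e^{O(d)} .
\]
By Lemma~\ref{lmm:path}, $n^\ell P_\ell\le n(n\rho)^{\ell-1}$ for all
$\ell$. Thus $\sum_{\ell>L}n^\ell P_\ell\to0$ for a large constant $L$,
which proves \eqref{mu-tilde}.

If all points of a cycle satisfy $\bigl||\bv{x}|-d/2\bigr|\le d^{2/3}$,
then by \eqref{path} it is good with $\ve=e^{-cd+2\theta d^{2/3}}$.
Under every $\PP_s$ the points are uniform, so by Hoeffding's inequality
each violates this condition with probability at most $2e^{-2d^{1/3}}$.
By \eqref{tilt} and Lemma~\ref{lmm:types}, the expected number of bad
cycles of length $\ell\le L$ is at most
\[
    2n^\ell e^{-d\ell c_\ell}e^{-2d^{1/3}}
    \le d^{O(1)}\mu_\ell\,e^{-2d^{1/3}}\to0 .
\]
Lemma~\ref{lmm:crit} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
It remains to show that $\mathcal{G}$ has a cycle whp when
$\mu\to\infty$. Write $\mu(m)$ for the expectation in a sample of size
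$m$. Fix $A>0$, and let $m<n$ be the largest integer with $\mu(m)\le A$.

If $m$ is bounded along a subsequence, then $m+1$ points carry a bounded
number of cycles, with mean exceeding $A$. They thus contain a cycle
with probability bounded away from zero. Splitting the sample into
groups of this size gives a cycle whp.

If $m\to\infty$, we use $(m+1)m\cdots(m-\ell+2)\le m^\ell$ for
$\ell\ge3$. By \eqref{mu-tilde},
\begin{equation}\label{nojump}
    A<\mu(m+1)\le\mu(m)+o(1)\le A+o(1).
\end{equation}
By Proposition~\ref{prop:window}, the first $m$ points are acyclic with
probability $e^{-A}+o(1)$. As $A$ is arbitrary, the theorem follows.
\end{proof}

Now add the points one at a time, and let $N$ be the sample size at
which the first cycle appears.

\begin{cor}[The first cycle]\label{cor:first}
As $d\to\infty$, the following hold with probability tending to one.
\begin{itemize}
\item[(i)] If $a\to a_0\in(0,\frac12)$, then
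$\log N=dc_*(a)+O(\log d)$, and the length $\ell$ of the first cycle
satisfies $c_\ell(a)=c_*(a)+O(d^{-1}\log d)$. In particular $\ell\ne3$.
\item[(ii)] If $a\to\frac12$ and $d(\frac12-a)^4\to\infty$, then the
first cycle has length $4$.
\item[(iii)] If $a\to0$, then it has length $\ell_0$, and
$N\sim P_{\ell_0}^{-1/\ell_0}$. For $k=d-1$, $N\sim e\,(d-1)!$.
\end{itemize}
\end{cor}
\begin{proof}
In all three cases $dc_*\to\infty$, so the size $m$ in \eqref{nojump}
tends to infinity. Also $\PP(N\le m)\to1-e^{-A}$, and $A$ may be
arbitrarily large or small. It thus suffices to estimate $m$ and to
identify the lengths that contribute to $\mu(m)$. In (i) these lengths
are bounded, and Lemma~\ref{lmm:types} gives both claims. In (ii) and
(iii) they are given by Proposition~\ref{prop:window}, and in (iii) we
get $m^{\ell_0}P_{\ell_0}/\ell_0\to A$. For $k=d-1$, every coordinate
has exactly one descent and these lie on distinct arcs, so that
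$P_d=d!^{1-d}$, as found in \cite{HTC13}.
\end{proof}

In still higher dimension, all lengths contribute. Let
$\varphi:=(1+\sqrt5)/2$, and let $\overline\Phi$ be the tail of the
standard normal law.

\begin{cor}[Limit law in very high dimension]\label{cor:golden}
Assume that $d/(\log n)^2\to\infty$ and $k=d/2+t\sqrt{d/12}$, where
$n\overline\Phi(t)\to w\in(0,\infty)$. Then
\[
    \PP(\mathcal{G}\text{ is acyclic})\to
    \begin{cases}
    \displaystyle e^{w+w^2/(2\sqrt5)}
    \prod_{j\ge0}\Bigl(1-\frac{w}{\varphi^{2j+1}}\Bigr),
    &\text{if }w<\varphi;\\
    0,&\text{if }w\ge\varphi.
    \end{cases}
\]
\end{cor}
\begin{proof}
Here $t^2\sim2\log n$, $d\theta^4\to0$ and $dc_\infty=t^2/2+o(1)$. In the
notation of Appendix A, $\tau\sim t$ and $w_n\to w$. By \eqref{A-fixed}
and \eqref{A-long},
\[
    \mu\to\sum_{\ell\ge3}
    \frac{w^\ell}{\ell(\varphi^\ell-\varphi^{-\ell})}\le\infty .
\]
Now expand $(\varphi^\ell-\varphi^{-\ell})^{-1}
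=\sum_{j\ge0}\varphi^{-(2j+1)\ell}$ and apply
Theorem~\ref{thm:poisson}.
\end{proof}

\section{Threshold phenomenon for the giant component}
\label{sec:two}

The first cycles involve a negligible part of the sample. We show next
when they take over.

\begin{thm}[Two thresholds]\label{thm:two}
Fix $\ve>0$. As $n\to\infty$, the following hold whp, uniformly in $d$
and $k$.
\begin{itemize}
\item[(i)] $\mathcal{G}$ is acyclic if $n=o(e^{dc_*})$, and has a cycle
if $n\ge e^{(1+\ve)dc_*}$.
\item[(ii)] Only $o(n)$ points lie on cycles if $n=o(e^{dc_\infty})$.
One strongly connected component contains $n-o(n)$ points if
$n\ge e^{(1+\ve)dc_\infty}$.
\end{itemize}
\end{thm}
\begin{proof}
We start with (ii). By Lemma~\ref{lmm:path}, a given point lies on a
cycle with probability at most $\sum_{\ell\ge3}(n\rho)^{\ell-1}$, which
proves the first claim. For the second, it suffices to show that whp
there is a walk from $\bv{p}_1$ to $\bv{p}_2$. Indeed, by symmetry, the
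component of $\bv{p}_1$ then has expected size $n-o(n)$. Define $\eta>0$
by $(1-\eta)(1+\ve)=1+\ve/2$. Passing to subsequences, we have two
cases.

\medskip\noindent\emph{Case 1: $\log n=O(d)$.}
Define $b<a$ by $dc_\infty(b)=(1-\eta)\log n$, and take $s=\theta(b)$ in
$h$. Then $s$ is bounded, $c_\infty(b)\asymp s^2$ and
$ds^2\asymp\log n$. By \eqref{c-def},
\[
    (a-b)s\ge c_\infty(b)-c_\infty(a)\ge cs^2 ,
\]
so that $d(a-b)^2\ge c\log n$.

Consider the Markov chain that moves from $\bv{x}$ to
$\bv{y}=\bv{x}+\bv{u}$ modulo $1$, where the $u_\nu$ are independent
with density $h$. It preserves the uniform law, and its transition
density is
\[
    R(\bv{x},\bv{y})=\prod_\nu h(u_\nu)
    =n^{1-\eta}e^{-s(|\bv{u}|-db)} .
\]
In a stationary step, the number of descents is binomial with parameters
$d$ and $b$. By Hoeffding's inequality, with probability $1-O(n^{-c})$
the step is an arc and satisfies $R\le Y:=n^{1-\eta/2}$. Let $Q$ be $R$
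restricted to such steps, and let $Q_g$ be its $g$-th iterate. Then
\begin{equation}\label{L2}
    \int Q_g(\bv{x},\bv{y})^2\dd\bv{y}
    \le\min\bigl(Y,\|h_g\|_2^{2d}\bigr),\qquad
    \|h_g\|_2^{2d}\le\exp\bigl(O(e^{-cg}\log n)\bigr).
\end{equation}
The last bound follows from Parseval's formula
$\|h_g\|_2^2=\sum_{j}(1+4\pi^2j^2/s^2)^{-g}$.

Let $m:=\lceil\log n\rceil$, and select from $\bv{p}_3,\dots,\bv{p}_n$
disjoint layers $1,\dots,m-1$, each of $n':=\lfloor(n-2)/m\rfloor$
points. Consider the sequences going from $\bv{p}_1$ to $\bv{p}_2$
through one point of each layer in turn. Let $W$ be the average, over
these sequences, of the product of $Q$ along the $m$ steps. Then
$\EE[W]=1-O(mn^{-c})$.

The proportion of pairs of sequences that agree in exactly $q$ layers is
at most $(m/n')^q$. The common points cut such a pair into $q+1$ pieces,
and a piece of length $g$ contributes to $\EE[W^2]$ a factor bounded by
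\eqref{L2}. If $q\le6/\eta$, the longest piece has length at least $cm$
and contributes $1+o(1)$. Since $mY/n'\le n^{-\eta/3}$,
\[
    \EE[W^2]\le(1+o(1))\sum_{0\le q\le6/\eta}n^{-q\eta/3}
    +Y\sum_{q>6/\eta}n^{-q\eta/3}=1+o(1).
\]
Thus $W>0$ whp, which gives the required walk.

\medskip\noindent\emph{Case 2: $(\log n)/d\to\infty$.}
Let $J:=\lfloor n^{(1-\eta)/d}\rfloor$. Taking $s=1/a$ in \eqref{c-def}
gives $c_\infty\ge\log\frac1a-1$, and hence $aJ\to\infty$. Cut each axis
into $J$ equal intervals, labeled $1,\dots,J$. As $J^d\le n^{1-\eta}$,
whp every cell contains a sample point. A move between cells in which
all but at most $r$ labels increase is then realized by an arc.

Rank the coordinates of $\bv{p}_1$ in decreasing order. At step
$t=1,\dots,\ell_0$, reset to $1$ the labels whose rank lies in
$((t-1)r,tr]$, and raise every other label by one. The label of rank $i$
is raised fewer than $i/r$ times before it is reset. It can exceed $J$
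only if $i$ coordinates of $\bv{p}_1$ lie within $i/(rJ)$ of $1$. The
probability that this happens for some $i$ is at most
\[
    \sum_{i\ge1}\binom di\Bigl(\frac{i}{rJ}\Bigr)^i
    \le\sum_{i\ge1}\Bigl(\frac{e}{aJ}\Bigr)^i\to0 .
\]
So whp $\bv{p}_1$ reaches a cell with all labels at most $\ell_0$. By
reflection, $\bv{p}_2$ is whp reached from a cell with all labels
greater than $J-\ell_0$. Since $J>2\ell_0$, an arc joins the two cells.
This proves (ii).

\medskip
The first claim in (i) follows from Lemma~\ref{lmm:types}. The second
follows from (ii) if $d$ is bounded. It also does if $a$ tends to $0$ or
$\frac12$, since $c_*\sim c_\infty$ there by Theorem~\ref{thm:shape}. If
$d\to\infty$ and $a\to a_0\in(0,\frac12)$, then $c_\infty-c_*\ge c$, so
the minimizing length is bounded by Lemma~\ref{lmm:path}.
Lemma~\ref{lmm:types} then gives $\mu\to\infty$, and
Theorem~\ref{thm:poisson} applies.
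\end{proof}

Since raising $k$ only removes arcs, Theorems~\ref{thm:shape}(ii)
and~\ref{thm:two}(i) give the following.

\begin{cor}[The critical supermajority]\label{cor:quota}
If $n\to\infty$ and $d/\log n\to\infty$, then the least $k$ for which
$\mathcal{G}$ is acyclic is whp
$\frac d2+(1+o(1))\sqrt{\frac16\,d\log n}$.
\end{cor}

\section{Conclusions}
\label{sec:fin}

As the sample grows with $k/d$ fixed, the $k$-dominance relation passes
through three phases.
\begin{itemize}
\item Below $e^{dc_*}$, it is compatible with a ranking of all points.
\item Between $e^{dc_*}$ and $e^{dc_\infty}$, it has cycles, but deleting
a vanishing fraction of the sample removes them.
\item Above $e^{dc_\infty}$, almost any two points dominate each other
indirectly.
\end{itemize}
A search for cyclic triples detects neither transition, because
$c_3>c_\infty$. The following values, computed from \eqref{c-def},
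illustrate this for two common supermajorities.
\begin{center}
\begin{tabular}{c|ccccc}\toprule
$k/d$ & $c_3$ & $c_4$ & $c_5$ & $c_6$ & $c_\infty$\\ \midrule
$2/3$ & $0.2310$ & $0.1708$ & $0.1713$ & $0.1725$ & $0.1726$\\
$3/4$ & $\infty$ & $0.4479$ & $0.4018$ & $0.4041$ & $0.4086$\\
\bottomrule
\end{tabular}
\end{center}

Cycles also come long before the skyline vanishes. For $k=d-1$ and
decreasing $d$, both of our thresholds are crossed at
$d\sim\log n/\log\log n$, whereas the expected size of the skyline keeps
tending to infinity until $d\sim\sqrt{2\log n/\log\log n}$ \cite{HTC13}.

Theorem~\ref{thm:poisson} describes the whole window of the first
transition. We have located the second only to first order in $\log n$,
and its window remains open.

\section*{Appendix A. Proof of Proposition~\ref{prop:window}:
$k/d\to1/2$}

Here $d\to\infty$ and $\theta\to0$. Put
\[
    \tau:=\theta\sqrt{d/12},\qquad
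    w_n:=\frac{n\rho}{\tau\sqrt{2\pi}},
\]
so that $dc_\infty\sim\tau^2/2$. For fixed $\ell\ge3$, the entries of
the pattern $\xi$ have variance $\frac14$, cyclically adjacent entries
have covariance $-\frac1{12}$, and the others are uncorrelated. The
covariance matrix therefore has determinant
\[
    12^{-\ell}\prod_{0\le j<\ell}\Bigl(3-2\cos\frac{2\pi j}\ell\Bigr)
    =12^{-\ell}(\varphi^\ell-\varphi^{-\ell})^2>0 .
\]
If $\tau$ were bounded, then $k=d/2+O(\sqrt d)$, and $P_3$ would be
bounded away from zero by the central limit theorem. This contradicts
$\mu=O(1)$, so $\tau\to\infty$. The next two estimates use only
$\theta\to0$ and $\tau\to\infty$.

\paragraph{Cycles of fixed length}
Apply \eqref{tilt} with the maximizer $s=\theta_\ell\sim\theta$:
\[
    P_\ell=e^{-d\ell c_\ell}\sum_{\bv{v}\in\mathbb{Z}_{\ge0}^\ell}
    e^{-s|\bv{v}|}\,\PP_s(\bv{D}=r\bv{1}-\bv{v}).
\]
Under $\PP_s$ the vector $\bv{D}$ has mean $r\bv{1}$. It is a sum of $d$
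independent patterns whose common law converges to that of $\xi$. All
nonconstant patterns have positive probability, and their differences
generate $\mathbb{Z}^\ell$, so the lattice local limit theorem applies.
The probabilities above are thus $O(d^{-\ell/2})$, and are asymptotic to
$(2\pi d/12)^{-\ell/2}/(\varphi^\ell-\varphi^{-\ell})$ when
$|\bv{v}|=o(\sqrt d)$. Since $1/s=o(\sqrt d)$, we obtain from
\eqref{c-half}
\begin{equation}\label{A-fixed}
    n^\ell P_\ell\sim\frac{w_n^\ell}{\varphi^\ell-\varphi^{-\ell}}\,
    \exp\bigl(\kappa_\ell d\theta^4+O(d\theta^6)\bigr).
\end{equation}

\paragraph{Long cycles}
We claim that for each fixed $L\ge3$, uniformly in $\ell\ge2L$,
\begin{equation}\label{A-long}
    nP_\ell^{1/\ell}\le(1+o(1))\,2^{1/L}e^{O(d\theta^6)}\,
    \frac{w_n}\varphi .
\end{equation}
By \eqref{tilt} with $s=\theta$ and Fourier inversion,
\[
    P_\ell\le\Bigl(\frac{\rho}{1-e^{-\theta}}\Bigr)^\ell
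    \int_{[-\pi,\pi]^\ell}|\chi(\bv{t})|^d\frac{\dd\bv{t}}{(2\pi)^\ell},
    \qquad
    \chi(\bv{t}):=\operatorname{tr}(A_{t_1}\cdots A_{t_\ell}),
\]
where $A_t$ is the operator on $L^2[0,1]$ with kernel
$h(y-x)\exp(it\bv{1}_{y<x})$. Split the product into at least two
consecutive blocks, with lengths in $[L,2L)$. Then $|\chi|$ is at most
the product of the Hilbert--Schmidt norms of the blocks, and the
integral of this bound factorizes.

For a block $B$ of length $j$, expanding the square gives
\[
    \|B\|_{\mathrm{HS}}^2=\|h_j\|_2^2\;
    \EE\bigl[e^{i\bv{t}\cdot(\xi-\xi')}\bigr].
\]
Here $\xi,\xi'$ are the descent patterns of two paths of $j$ steps with
common endpoints, whose $2j$ points have density proportional to the
product of $h$ over all steps. This density tends uniformly to $1$. In
the limit, $\xi-\xi'$ has mean zero and covariance matrix $\frac16S_j$,
where $S_j$ is tridiagonal with diagonal $(2,3,\dots,3,2)$ and
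off-diagonal entries $-1$. The usual three-term recurrence gives
\[
    \det S_j=\frac{\varphi^{2j}-\varphi^{-2j}}{\sqrt5}
    >\frac{\varphi^{2j}}3 .
\]
A nonconstant pattern is compatible with any endpoints in $(0,1)$. So
the support of $\xi-\xi'$ contains $\bv{0}$ and all unit vectors, and
its characteristic function has modulus one on $[-\pi,\pi]^j$ only at
the origin. Also $\|h_j\|_2^2=1+O(\theta^6)$ by \eqref{hm}. Laplace's
method now yields, for large $d$,
\[
    \int_{[-\pi,\pi]^j}\|B\|_{\mathrm{HS}}^d\frac{\dd\bv{t}}{(2\pi)^j}
    \le2e^{O(d\theta^6)}(2\pi d/12)^{-j/2}\varphi^{-j}.
\]
There are at most $\ell/L$ blocks, and \eqref{A-long} follows.

Now we use $\mu=O(1)$. By \eqref{A-fixed} with $\ell=4$, we have
$w_n=O(e^{-d\theta^4/3000})$. If $d\theta^4\to\infty$, then
\eqref{A-fixed} and \eqref{A-long} give
$\sum_{\ell\ne4}n^\ell P_\ell\to0$. Otherwise we may assume that
$d\theta^4=O(1)$ and $w_n\to w$. Then $w<\varphi$, by \eqref{A-fixed}
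and the divergence of the harmonic series. So \eqref{A-long}, with $L$
large, bounds the tail of the sum by a convergent geometric series. In
both cases
\[
    \lim_{L\to\infty}\limsup_{n\to\infty}\sum_{\ell>L}n^\ell P_\ell=0 .
\]
This proves \eqref{mu-tilde}, and it remains to check the hypothesis of
Lemma~\ref{lmm:crit} for each fixed $L$.

\paragraph{Good cycles}
Let $\ell\le L$ and $2\le m\le L$. For two of the $\ell$ points, put
\[
    Z_\nu:=\theta(y_\nu-x_\nu)+h_m(y_\nu-x_\nu)-1 .
\]
By \eqref{hm}, $h_m-1$ is $O(\theta^2)$ and has integral zero. Under
$\PP_{\theta_\ell}$, the $\ell$ values in each coordinate have uniform
marginals and joint density $1+O(\theta)$. So for distinct points the
$Z_\nu$ are independent, of size $O(\theta)$, with mean $O(\theta^3)$.
Hoeffding's inequality gives
\[
    \PP_{\theta_\ell}\Bigl(\sum_\nu Z_\nu>\tau^2/4\Bigr)
    \le e^{-c\tau^2}.
\]
For $\bv{x}=\bv{y}$ this event is empty when $d$ is large, since
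$T_2(\theta)=\bigl(\frac{\theta/2}{\sinh(\theta/2)}\bigr)^2<1$ and
$T_m(\theta)=1+O(\theta^4)$ for $m\ge3$. Outside these events, the first
inequality in \eqref{path} and $n\rho=O(\tau)$ give
\[
    n^{m-1}K_m(\bv{x},\bv{y})\le(n\rho)^{m-1}\rho\,e^{\tau^2/4}
    \le e^{-\tau^2/5}=:\ve .
\]
By \eqref{tilt} and \eqref{A-fixed}, the expected number of bad cycles
of length $\ell$ is
\[
    O\bigl(n^\ell e^{-d\ell c_\ell}e^{-c\tau^2}\bigr)
    =O\bigl(\tau^\ell e^{-c\tau^2}\bigr)\to0 ,
\]
as required. \qed

\section*{Appendix B. Proof of Proposition~\ref{prop:window}:
$k/d\to1$}

Here $a\to0$, $\ell_0\sim\theta\sim1/a$ and $r\log\ell_0=o(d)$, while
$r$ may be bounded or not. Since $n\ge c\,e^{dc_*}\ge c\,e^d$ and
$\ell_0\le d$, we have $\ell_0^2=o(n)$ and
$\mu_{\ell_0}\sim n^{\ell_0}P_{\ell_0}/\ell_0$. Call a coordinate
\emph{simple} if its pattern has exactly one descent.

\paragraph{Only the shortest cycles count}
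Let $\ell_0\le\ell\le\ell_0+100$, and put
\[
    \sigma:=\ell r-d=O(r),\qquad \omega_j:=e^{-r}r^j/j! .
\]
Throw $d'$ balls uniformly into $\ell$ boxes, where
$d-\sigma\le d'\le d$. There are at most $\ell^{2\sigma}=e^{o(d)}$
occupancy vectors $(r_i)$ with all $r_i\le r$. Each has probability
\begin{equation}\label{boxes}
    \frac{\prod_i\omega_{r_i}}{\PP(\mathrm{Poisson}(\ell r)=d')}
    =\omega_r^\ell\,e^{o(d)} .
\end{equation}
Indeed, for a Poisson law with integer mean $m$, the ratio of the masses
at $m-j$ and at $m$ lies in $[e^{-j},1]$ for $0\le j\le m$.

On a cycle, every coordinate has a descent and there are at most
$d+\sigma$ descents in all. The numbers of descents of the coordinates
can thus be prescribed in at most $\binom{d+\sigma}{\sigma}=e^{o(d)}$
ways. By \eqref{euler}, each prescription has probability at most
$2^{\ell\sigma}(\ell-1)!^{-d}=e^{-d\ell G(\ell)}$. Given the
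prescription, there are at least $d-\sigma$ simple coordinates, and
their descents fall on independent uniform arcs. Hence, by
\eqref{boxes},
\begin{equation}\label{B-P}
    P_\ell^{1/\ell}\le\omega_r\,e^{-dG(\ell)+o(r)} .
\end{equation}

For $\ell=\ell_0$ the reverse inequality also holds. In this case
$\sigma<r$. Let the first $\sigma$ coordinates have two descents and the
others one, which has probability at least $4^{-\sigma}e^{-d\ell G(\ell)}$
by \eqref{euler}. The first $\sigma$ coordinates put fewer than $r$
descents on any arc. The simple ones then fill every arc to exactly $r$
with the probability \eqref{boxes}.

Since $\mu_{\ell_0}=O(1)$, we conclude from this and \eqref{cG} that
\begin{equation}\label{B-n}
    n\le\omega_r^{-1}e^{dG(\ell_0)+o(r)}\le3\sqrt r\,e^{dc_*+o(r)} .
\end{equation}
For $\ell_0<\ell\le\ell_0+100$, the bounds \eqref{G-inc}, \eqref{B-P}
and \eqref{B-n} give $nP_\ell^{1/\ell}\le e^{-r/20}$. For larger $\ell$,
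Lemma~\ref{lmm:types} and \eqref{gap} give
$nP_\ell^{1/\ell}\le3\sqrt r\,e^{-5r+o(r)}\le e^{-r/20}$. Thus
\[
    \sum_{\ell>\ell_0}n^\ell P_\ell
    \le\sum_{\ell>\ell_0}e^{-\ell/20}\to0 .
\]
This proves \eqref{mu-tilde} and $\mu=\mu_{\ell_0}+o(1)$. From
\eqref{B-n} and \eqref{small-a} we also have, for large $d$,
\begin{equation}\label{B-n2}
    n\rho\le1,\qquad n\le(ea)^{-d}.
\end{equation}

It remains to check Lemma~\ref{lmm:crit} with $L=\ell_0$ and
$\ve=(4/5)^d$. From now on $\ell=\ell_0$, so that $\sigma<r$. We show
that $\ell$ points conditioned to form a cycle form a good one with
probability $1-o(1)$.

\paragraph{The shape of a shortest cycle}
Condition further on the patterns of all coordinates. These determine
the cycle event, and the coordinates remain independent. Let $\bv{y}$ be
$j$ steps after $\bv{x}$ on the cycle, where $1\le j<\ell$. Let $U$ be
the sum of $\{y_\nu-x_\nu\}$ over the simple coordinates, and let $V$ be
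the number of these coordinates whose descent lies on the $j$ arcs from
$\bv{x}$ to $\bv{y}$. Then
\[
    jr-2\sigma=(d-\sigma)-(\ell-j)r\le V\le jr .
\]
By \eqref{wrap},
\begin{equation}\label{B-drift}
    |\bv{y}|-|\bv{x}|\le U-V+\sigma\le U-jr+3r .
\end{equation}

The values in a simple coordinate are the order statistics of $\ell$
uniform variables, read cyclically. Thus $\{y_\nu-x_\nu\}$ has the law
$\mathrm{Beta}(j',\ell+1-j')$, where $j'=j+1$ for the coordinates
counted by $V$ and $j'=j$ for the others. Such a variable is a
conditional expectation of $\Gamma_{j'}/(\ell+1)$, where $\Gamma_{j'}$
is a gamma variable of shape $j'$. The shapes add up to at most
$jd+jr\le jr(\ell+1)$. Jensen's inequality and the Chernoff bound for
gamma variables therefore give
\[
    \PP\bigl(U>(1+\delta)jr\bigr)
    \le e^{-jr(\ell+1)(\delta-\log(1+\delta))}\le e^{-jd\delta^2/4}
    \qquad(0<\delta\le1).
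\]
There are at most $d^2$ pairs of points. So, with probability at least
$1-d^{-2}$, every pair satisfies
\begin{equation}\label{B-U}
    U\le jr+4r\sqrt{j(\log d)/d}\,.
\end{equation}

We now show that \eqref{B-U} implies \eqref{good}. If $\bv{x}=\bv{y}$,
we set $j=\ell$. If $m<j$, then $K_m(\bv{x},\bv{y})=0$, since a path of
$m$ arcs would complete a closed walk shorter than $\ell_0$. We may thus
assume that $j\le m\le\ell$.

\paragraph{Long excursions}
We have $\theta r\le d$, and $j(\log d)/d\le1+\log j$ for $j\le d$. So
\eqref{B-drift} and \eqref{B-U} give
\[
    \theta(|\bv{y}|-|\bv{x}|)\le d\bigl(3+4\sqrt{1+\log m}\bigr),
\]
which holds trivially for $\bv{x}=\bv{y}$. Moreover
$\rho\le(e/\theta)^d$, and $h_m\le2\theta/\sqrt m$ by \eqref{hsup}. By
\eqref{path} and \eqref{B-n2},
\[
    n^{m-1}K_m(\bv{x},\bv{y})
    \le\biggl(\frac{2e^{4+4\sqrt{1+\log m}}}{\sqrt m}\biggr)^d\le2^{-d}
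\]
as soon as $m$ exceeds an absolute constant $m_0$.

\paragraph{Short excursions}
Let $2\le m\le m_0$, so that $j<\ell$ for large $d$. In coordinate
$\nu$, a random path of $m$ steps from $x_\nu$ to $y_\nu$ has no descent
with probability $(y_\nu-x_\nu)_+^{m-1}/(m-1)!$. A dominant path has at
most $mr$ descents in all. Markov's inequality gives, for every $s>0$,
\[
    K_m(\bv{x},\bv{y})\le e^{smr}\prod_{\nu\text{ simple}}
    \biggl(\frac{\{y_\nu-x_\nu\}^{m-1}}{(m-1)!}+e^{-s}\biggr).
\]
Take $s=a^{-1/2}$. Then $smr=o(d)$, and for small $a$ each factor is at
most
\[
    \frac{(\{y_\nu-x_\nu\}+a^2)^{m-1}}{(m-1)!}.
\]
There are between $d-r$ and $d$ factors. By \eqref{B-U}, the average of
$\{y_\nu-x_\nu\}$ over them is at most $(1+o(1))ma$. The inequality of
arithmetic and geometric means, together with $a^{-r}=e^{o(d)}$ and
\eqref{B-n2}, now yields
\[
    n^{m-1}K_m(\bv{x},\bv{y})
    \le e^{o(d)}\biggl(\frac{(m/e)^{m-1}}{(m-1)!}\biggr)^d
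    \le e^{o(d)}\Bigl(\frac{e}{\sqrt{2\pi m}}\Bigr)^d
    \le\Bigl(\frac45\Bigr)^d ,
\]
because $e/\sqrt{4\pi}<0.77$. The expected number of bad cycles is
therefore at most $d^{-2}\mu\to0$, and Lemma~\ref{lmm:crit} completes
the proof. \qed

\end{document}
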